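\documentclass[a4paper,10pt]{article}
\usepackage[margin=20mm,nohead]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prob}{Problem}
\newtheorem{defn}{Definition}
\newtheorem{cl}{Claim}
\newtheorem{lem}{Lemma}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Best}{\mathrm{Best}}
\newcommand{\karb}{$k$-union-arborescence}

\title{Blocking unions of arborescences with minimum cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bfseries Abstract:} Bern\'ath and Pap proved that, given a digraph
and an integer $k$, one can find in polynomial time a smallest set of
arcs whose deletion leaves no $k$ arc-disjoint spanning arborescences.
Their proof uses the B\'ar\'asz--Becker--Frank tree representation of
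insolid sets and a primal-dual algorithm for matchings in subtree
hypergraphs. We give a short proof that needs neither. We show that
some optimal solution is compatible with an ordinary minimum cut
between two nodes, and that the two sides of this cut can be handled
greedily. The algorithm makes fewer than $3n^2$ minimum cut
computations, which lowers the time bound from $O(n^4m)$ to
$O(n^3m)$. The same lemma solves the weighted problem for fixed $k$.
\end{quote}

\begin{quote}
{\bf Keywords: arborescences, blocking, minimum cut, polynomial algorithm}
\end{quote}

\section{Introduction}

Let $D=(V,A)$ be a digraph with $n\ge2$ nodes and $m$ arcs, where
parallel arcs are allowed. A \textbf{spanning arborescence} is a
spanning tree whose arcs are directed away from one node, its root. A
\textbf{\karb} is the union of $k$ arc-disjoint spanning
arborescences, whose roots may differ. We call $H\subseteq A$
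\textbf{blocking} if $D-H$ contains no \karb.

\begin{prob}[\textbf{Cardinality version}]\label{prob:card}
Given $D$ and a positive integer $k$, find a blocking set with as few
arcs as possible.
\end{prob}

\begin{prob}[\textbf{Weighted version}]\label{prob:weight}
Given $D$, $k$ and $w:A\to\mathbb{R}_+$, find a blocking set $H$
minimizing $w(H)$.
\end{prob}

The main result of Bern\'ath and Pap \cite{BP} is that
Problem~\ref{prob:card} is polynomially solvable when $k$ is part of
the input; their time bound is $O(n^4m)$. They also solve
Problem~\ref{prob:weight} for fixed $k$. We reprove both results, the
first in the following form.

\begin{thm}\label{thm:main}
Problem~\ref{prob:card}, with $k$ part of the input, can be solved in
$O(n^3m)$ time, using at most $3n(n-1)$ minimum cut computations.
\end{thm}

The problem amounts to finding an optimal family of \emph{at least
two} disjoint node sets, and the difficulty lies in this lower bound.
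To deal with it, \cite{BP} invokes the theorem of B\'ar\'asz, Becker
and Frank \cite{BBF} that the so-called insolid sets are subtrees of a
common tree, together with their algorithm for building the tree. Each
tree edge gives a bipartition of $V$, and the two sides are treated by
a matching algorithm for subtree hypergraphs, equipped with oracles
for insolid sets.

We keep from \cite{BP} the reductions to subpartition problems and the
plan of trying a few bipartitions. The new point is
Lemma~\ref{lem:cut}: minimum cuts between pairs of nodes already supply
these bipartitions, however ties are broken. So no tree is needed, and
the algorithm never has to find an insolid set. The counting step in
the proof of the lemma is modelled on the argument for the Helly
property of insolid sets \cite{BBF}. The two sides of a cut are handled
by the standard greedy and uncrossing method, as used by Frank
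\cite{Frank92} for connectivity augmentation. Everything is proved
below, except for Frank's existence theorem (Theorem~\ref{thm:frank},
also the starting point of \cite{BP}) and the complexity of maximum
flow.

The harder problem of blocking only the \karb s of minimum cost is
solved in \cite{BP1} for $k=1$ and, in its cardinality version, in
\cite{BK} for fixed $k$; we do not consider it. Partitions that
separate two given elements are studied for general submodular
functions in \cite{BCKS}.

Section~\ref{sec:not} fixes the notation, and Section~\ref{sec:gen}
turns the problem into one about subpartitions.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:card}, and weights
are treated in Section~\ref{sec:weight}.

\section{Notation}\label{sec:not}

We write $\varrho(X)$ for the number of arcs entering $X\subseteq V$.
This function is submodular:
$\varrho(X)+\varrho(Y)\ge\varrho(X\cap Y)+\varrho(X\cup Y)$. For a
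vector $y$, let $y(X)=\sum_{v\in X}y(v)$. A \textbf{subpartition} of
$U\subseteq V$ is a family $\cX$ of pairwise disjoint nonempty subsets
of $U$. The set of arcs entering some member of $\cX$ is
$\delta(\cX)$. An arc enters at most one member, so
$|\delta(\cX)|=\sum_{X\in\cX}\varrho(X)$.

A set $Z$ \textbf{splits} $X$ if both $X\cap Z$ and $X-Z$ are
nonempty. It \textbf{separates} two disjoint nonempty sets (or two
nodes) if it contains one of them and is disjoint from the other. A
\textbf{minimum $\{s,t\}$-separator} is a set of least in-degree among
those separating the nodes $s$ and $t$. It is found by two minimum cut
computations, one in each direction.

\section{General observations}\label{sec:gen}

Define the \textbf{value} of a subpartition by
\[
\val(\cX)=\sum_{X\in\cX}\bigl(k-\varrho(X)\bigr)=k|\cX|-|\delta(\cX)|.
\]

\begin{thm}[Frank \cite{Frank78}]\label{thm:frank}
$D$ contains a \karb\ if and only if $\val(\cX)\le k$ for every
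subpartition $\cX$ of $V$.
\end{thm}

Only subpartitions with at least two members can violate this
condition. Let $\cX^*$ have the largest value, say $\nu$, among them.
Deleting an arc raises any value by at most one, so a blocking set has
at least $k+1-\nu$ arcs. On the other hand
$|\delta(\cX^*)|\ge 2k-\nu\ge k+1-\nu$, and any $\max\{0,k+1-\nu\}$
arcs of $\delta(\cX^*)$ form a blocking set. It therefore suffices to
solve the following problem.

\begin{prob}\label{prob:two}
Find a subpartition of $V$ of maximum value among those with at least
two members.
\end{prob}

\begin{defn}[\cite{BBF}]
A nonempty set $X$ is \textbf{insolid} if $\varrho(W)>\varrho(X)$
whenever $\emptyset\ne W\subsetneq X$.
\end{defn}

Among the nonempty subsets of a given set that have least in-degree, a
smallest one is insolid. Shrinking each member of $\cX^*$ to such a
subset, we see that Problem~\ref{prob:two} has an optimal solution whose
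members are all insolid.

\section{The cardinality case}\label{sec:card}

We first optimize over the nonempty subpartitions of a given set. Then
we show that it is enough to do so on the two sides of a minimum
separator.

\subsection{Finding an optimal nonempty subpartition}

For $v\in U\subseteq V$ and $y:U\to\mathbb{Z}_+$, one minimum cut
computation minimizes $\varrho(X)+y(X)$ subject to
$v\in X\subseteq U$. Indeed, add a source with an arc of capacity
$y(u)$ to each $u\in U$, merge $V-U$ into the source, and take $v$ as
the sink. In particular, $|U|$ computations with $y=0$ give a nonempty
subset of $U$ of least in-degree.

\begin{lem}\label{lem:greedy}
For $\emptyset\ne U\subseteq V$, a nonempty subpartition $\Best(U)$ of
$U$ of maximum value can be found with at most $2|U|$ minimum cut
computations.
\end{lem}

\begin{proof}
Find a nonempty $X_0\subseteq U$ of least in-degree. If
$\varrho(X_0)\ge k$, then no set contributes positively to the value,
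and $\{X_0\}$ is optimal. So let $\varrho(X_0)<k$. We maintain a vector
$y:U\to\mathbb{Z}_+$ with
\begin{equation}\label{eq:y}
\varrho(X)+y(X)\ge k\qquad\text{for all nonempty }X\subseteq U,
\end{equation}
and call $X$ \emph{tight} if equality holds. Start with $y\equiv k$.
For each $v\in U$ in turn, find a set $T_v$ minimizing
$\varrho(X)+y(X)$ subject to $v\in X\subseteq U$, and lower $y(v)$
until it is zero or $T_v$ is tight. This preserves \eqref{eq:y}, and
tight sets stay tight.

By \eqref{eq:y} and the submodularity of $\varrho+y$, the union of two
intersecting tight sets is tight. Merging the intersecting sets among
$\{T_v:y(v)>0\}$ thus gives a subpartition $\cP$ of $U$ that consists
of tight sets and covers the support of $y$. Hence $\val(\cP)=y(U)$,
whereas \eqref{eq:y} gives $\val(\cX)\le y(U)$ for every subpartition
$\cX$ of $U$. Finally, $\cP$ is nonempty because
$y(X_0)\ge k-\varrho(X_0)>0$.
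\end{proof}

\subsection{Obtaining at least two members}

\begin{lem}\label{lem:cut}
Let $X$ and $Y$ be distinct members of a subpartition $\cX$ that
consists of insolid sets. There are nodes $s\in X$ and $t\in Y$ such
that no minimum $\{s,t\}$-separator splits a member of $\cX$.
\end{lem}

\begin{proof}
Let $\mu$ be the least in-degree of a set separating $X$ and $Y$. Since
$Y$ is such a set, $\mu\le\varrho(Y)$. Put
\[
\cZ=\{Z\subseteq V:\ X\subseteq Z,\ Z\cap Y\ne\emptyset,\
\varrho(Z)\le\mu\}.
\]
We claim that \emph{some $t\in Y$ lies in every member of $\cZ$}.
Otherwise take $Z_1,\dots,Z_h\in\cZ$ with
$Y\cap Z_1\cap\dots\cap Z_h=\emptyset$ and $h$ minimum. Then $h\ge2$,
and the sets
\[
W_0=\bigcap_{j=1}^hZ_j,\qquad
W_i=Y\cap\bigcap_{j\ne i}Z_j\quad(i=1,\dots,h)
\]
are nonempty and pairwise disjoint. The set $W_0$ separates $X$ and
$Y$, so $\varrho(W_0)\ge\mu$. The sets $W_1,\dots,W_h$ are proper
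subsets of $Y$, so their in-degrees exceed $\varrho(Y)$. An arc enters
at most one of $W_0,\dots,W_h$, and if it does, then it also enters one
of $Y,Z_1,\dots,Z_h$. Therefore
\[
\mu+h\varrho(Y)<\sum_{i=0}^h\varrho(W_i)
\le\varrho(Y)+\sum_{j=1}^h\varrho(Z_j)\le\varrho(Y)+h\mu .
\]
This gives $\varrho(Y)<\mu$, a contradiction, and the claim follows.
Choose $s\in X$ in the same way, with the roles of $X$ and $Y$
exchanged.

Let $Z$ be a minimum $\{s,t\}$-separator. Then $\varrho(Z)\le\mu$, and
by symmetry we may assume $s\in Z$ and $t\notin Z$. Suppose that $Z$
splits a member $X'\ne Y$ of $\cX$. Then
$\varrho(Z\cap X')>\varrho(X')$, so $\varrho(Z\cup X')<\varrho(Z)$ by
submodularity. This is impossible, as $Z\cup X'$ also separates $s$ and
$t$. So $Z$ splits no member other than possibly $Y$, and in particular
$X\subseteq Z$. But $t\notin Z$ implies $Z\notin\cZ$, and hence
$Z\cap Y=\emptyset$.
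\end{proof}

Call a family of nonempty proper subsets of $V$ \textbf{complete} if it
includes a minimum $\{s,t\}$-separator for every pair of distinct nodes
$s,t$.

\medskip
\noindent\textsf{Algorithm TwoSides$(D,k)$}
\begin{enumerate}\setlength{\itemsep}{0pt}\sffamily
\item Compute a complete family $\cC$.
\item For each $Z\in\cC$, form the candidate $\Best(Z)\cup\Best(V-Z)$.
\item Return a candidate of maximum value.
\end{enumerate}

\begin{thm}
Algorithm \textsf{TwoSides} solves Problem~\ref{prob:two}.
\end{thm}

\begin{proof}
Each candidate is a subpartition with at least two members. Take an
optimal solution $\cX$ with insolid members, and apply
Lemma~\ref{lem:cut} to any two of them. The minimum $\{s,t\}$-separator
$Z\in\cC$ divides $\cX$ into a nonempty subpartition of $Z$ and a
nonempty subpartition of $V-Z$. So the candidate for $Z$ has value at
least $\val(\cX)$.
\end{proof}

Taking one separator for each pair of nodes, we have now proved that
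Problem~\ref{prob:card} is polynomially solvable.

\subsection{Analysis}

For the time bound in Theorem~\ref{thm:main} we thin out $\cC$. That
$n-1$ sets suffice is a known property of arbitrary cut functions
(Hassin \cite{Hassin}, Cheng and Hu \cite{CH}).

\begin{cl}\label{cl:few}
A complete family with at most $n-1$ members can be found with $n(n-1)$
minimum cut computations.
\end{cl}

\begin{proof}
Compute a minimum separator $Z_{st}$ for each pair $\{s,t\}$, and scan
the pairs in nondecreasing order of $\varrho(Z_{st})$. Keep $Z_{st}$
unless a set kept earlier separates $s$ and $t$; such a set is itself a
minimum $\{s,t\}$-separator. Each kept set strictly refines the
partition of $V$ determined by the sets kept before it, so at most
$n-1$ sets are kept.
\end{proof}

By Lemma~\ref{lem:greedy}, each candidate costs at most $2n$ minimum cut
computations, so the total is at most $3n(n-1)$. We may assume
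$m\ge k(n-1)$, since otherwise the empty set is blocking. Then every
network has at most $n+1$ nodes and $O(m)$ arcs, and a minimum cut takes
$O(nm)$ time \cite{Orlin}. These computations dominate the running
time, and Theorem~\ref{thm:main} follows.

\section{The weighted case}\label{sec:weight}

In this section $k$ is fixed. We first reduce the problem, as in
\cite{BP}, to subpartitions with a bounded number of members.

\begin{cl}\label{cl:guess}
Consider the sets $\delta(\cX)-E$, where $\cX$ is a subpartition with
$2\le|\cX|\le k+1$, and $E\subseteq A$ satisfies $|E|<k(|\cX|-1)$. All
of these sets are blocking, and every blocking set contains one of them.
\end{cl}

\begin{proof}
After deleting $\delta(\cX)-E$, the value of $\cX$ exceeds $k$, so
Theorem~\ref{thm:frank} gives the first statement. Now let $H$ be
blocking, and let $\cX$ have the fewest members among the subpartitions
whose value in $D-H$ exceeds $k$. Each member contributes at least $1$
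to this value, since otherwise it could be dropped. So any $k+1$ members
already have value above $k$, and $2\le|\cX|\le k+1$. Take
$E=\delta(\cX)-H$.
\end{proof}

\begin{thm}
For fixed $k$, Problem~\ref{prob:weight} can be solved in
$O(m^{k^2}n^{k+2})$ time.
\end{thm}

\begin{proof}
Try all $O(m^{k^2-1})$ pairs $(q,E)$ with $2\le q\le k+1$ and
$|E|<k(q-1)$. For one such pair, let $\varrho(X)$ now denote the total
weight of the arcs of $A-E$ entering $X$. By Claim~\ref{cl:guess}, it
suffices to minimize $\sum_{X\in\cX}\varrho(X)$ over the subpartitions
with exactly $q$ members, if there are any. The shrinking argument of
Section~\ref{sec:gen} and the proofs of Lemma~\ref{lem:cut} and
Claim~\ref{cl:few} apply verbatim to this $\varrho$.

Compute a complete family $\cC$ with at most $n-1$ members, and let
$\cX$ be an optimal solution with insolid members. By
Lemma~\ref{lem:cut}, any two members of $\cX$ are separated by a set of
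$\cC$ that splits no member. Choose such sets one at a time, always for
two members that are not yet separated. After at most $q-1$ steps, the
members of $\cX$ lie in distinct classes of the partition of $V$
determined by the chosen sets.

We can therefore try each of the $O(n^k)$ subfamilies of $\cC$ with at
most $q-1$ sets. If it determines at least $q$ classes, we find a
nonempty subset of least in-degree in each class and take the $q$
cheapest of these subsets. The best subpartition obtained is optimal.
Each subfamily needs $n$ minimum cut computations, so each pair $(q,E)$
takes $O(n^{k+2}m)$ time.
\end{proof}

\end{document}
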